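\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\S{\mathbb{S}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Escr{\mathscr{E}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Uscr{\mathscr{U}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\hgot{\mathfrak{h}}
\newcommand\bgot{\mathfrak{b}}
\newcommand\Ad{\mathrm{Ad}}
\newcommand\ad{\mathrm{ad}}
\newcommand\step[1]{\smallskip\noindent{\em Step #1.}}

\begin{document}

\title[Legendrian curves in homogeneous contact manifolds]
{The Oka principle for holomorphic Legendrian curves in homogeneous contact manifolds}
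\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the parametric Oka principle, with approximation and jet interpolation, for holomorphic Legendrian immersions of an open Riemann surface $M$ into any homogeneous complex contact manifold with connected isotropy group. For $\CP^3$ this solves a problem of Alarc\'on, Forstneri\v c and L\'arusson. It follows that the inclusion of the space of conformal superminimal immersions $M\to\S^4$ of positive spin into the space of all smooth immersions is a weak homotopy equivalence. For compact Riemann surfaces we prove a Runge theorem in which the target is any adjoint variety and the approximants are Legendrian embeddings. The set of approximation must be a proper subset of the surface: answering a second question of the same authors, we find a compact immersed Legendrian curve in $\CP^3$ which is not a limit of Legendrian embeddings.
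\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A contact structure on a complex manifold $X$ of dimension $2n+1\ge3$ is a holomorphic hyperplane bundle $\xi\subset TX$ on which the Lie bracket induces a nondegenerate form with values in $TX/\xi$. A holomorphic map from a Riemann surface which is tangent to $\xi$ is called a {\em Legendrian curve}, whatever the value of $n$. The best known compact example is $\CP^3$, with $\xi$ given in homogeneous coordinates by
\begin{equation}\label{eq:alpha0}
	z_0dz_1-z_1dz_0+z_2dz_3-z_3dz_2=0.
\end{equation}
R.\ Bryant \cite{Bryant} showed in 1982 that its immersed Legendrian curves are the twistor lifts of superminimal surfaces in the round sphere $\S^4$. More generally, for a simple complex Lie algebra $\ggot$ of rank at least $2$, the closed orbit of the adjoint group in $\mathbb P(\ggot)$ is a contact manifold, the {\em adjoint variety} of $\ggot$ (see W.\ Boothby \cite{Boothby} and J.\ Wolf \cite{Wolf}). The symplectic algebras give $\CP^{2n+1}$. According to the recent preprints \cite{OpenAI,HLW}, which we do not use, every contact Fano manifold is an adjoint variety.

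A.\ Alarc\'on, F.\ Forstneri\v c and F.\ L\'arusson \cite{AFL} proved the Runge theorem for Legendrian immersions of open and compact Riemann surfaces into $\CP^3$. They also showed that the space of Legendrian immersions of an open surface is path connected, and noted that their methods extend to $\CP^{2n+1}$. They left two questions open. Does the full parametric h-principle hold for open surfaces \cite[Sect.\ 1]{AFL}? Can every Legendrian immersion of a compact surface be approximated by Legendrian embeddings \cite[Problem 3.8]{AFL}?

We answer the first question in the affirmative and the second in the negative. Our positive results go well beyond projective spaces. By a {\em homogeneous contact manifold} we shall mean a quotient $X=G/H$ of a connected complex Lie group by a connected closed complex subgroup, with a $G$-invariant contact structure. Examples include all adjoint varieties, the standard $\C^{2n+1}$, and the groups $SL_2(\C)$ and $PSL_2(\C)$.

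To our knowledge, the full parametric h-principle was previously known only for the standard $\C^{2n+1}$, where it is due to Forstneri\v c and L\'arusson \cite{FL1}. For approximation and interpolation of single curves in that space, see Alarc\'on, Forstneri\v c and F.\ J.\ L\'opez \cite{AFLo} and A.\ Svetina \cite{Svetina}. Proper curves in $SL_2(\C)$ and $PSL_2(\C)$ were constructed by Alarc\'on \cite{Alarcon} and J.\ Hidalgo \cite{Hidalgo}. The paper \cite{FL2} gives partial h-principles in projectivised cotangent bundles, and a Runge theorem for open surfaces when the base is Oka. Forstneri\v c \cite{FMergelyan} proved a Mergelyan theorem in an arbitrary contact manifold, with approximants defined near the given set, or on the whole surface after a change of its complex structure. Global results need some hypothesis on $\xi$, since $\C^{2n+1}$ carries hyperbolic contact structures \cite{FHyp}.

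The paper is arranged as follows. Sect.\ \ref{sec:F} contains two descriptions of Legendrian curves, one by logarithmic derivatives of maps to $G$ and one in affine charts of an adjoint variety.

In Sect.\ \ref{sec:Runge} we use the charts to prove the Runge theorem with interpolation for Legendrian {\em embeddings} of a compact Riemann surface into any adjoint variety (see Theorem \ref{th:Runge}). This is new even for $\CP^3$, where \cite[Theorem 3.4]{AFL} provides immersions. In Sect.\ \ref{sec:example} we show that the set of approximation cannot be the whole surface (see Theorem \ref{th:example}), which settles the second question.

Our main result, Theorem \ref{th:main}, is proved in Sect.\ \ref{sec:Oka}. It says that a family of formal Legendrian immersions of an open Riemann surface into a homogeneous contact manifold can be deformed to a family of genuine ones, with approximation on a compact set without holes and jet interpolation on a closed discrete set. The proof of path connectedness in \cite{AFL} follows the poles of meromorphic functions as the parameter varies. Here we lift the curves to $G$, so no poles occur, and we control the monodromy of a differential equation instead. The overall scheme, which combines convex integration, Oka theory and period dominating sprays, is adapted from \cite{AF,FL1}, with $G$-valued monodromy in place of periods.

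In Sect.\ \ref{sec:HP} we deduce the weak homotopy type of the space of Legendrian immersions (see Corollary \ref{cor:whe}). In Sect.\ \ref{sec:S4} we conclude that the superminimal immersions of either spin from an open Riemann surface to $\S^4$ form a space which is weakly equivalent to the space of all smooth immersions (see Corollary \ref{cor:S4}).

\section{Two representations of Legendrian curves}\label{sec:F}

Riemann surfaces are assumed connected, while neighbourhoods of their subsets need not be.

Let $X=G/H$ be a homogeneous contact manifold with base point $o=H$, and let $\hgot\subset\ggot$ be the Lie algebras. The preimage of $\xi_o\subset\ggot/\hgot$ in $\ggot$ is a hyperplane $V=\ker\alpha$, where $\alpha\in\ggot^*$. The left invariant distribution defined by $V$ is the pullback of $\xi$, so the contact condition reads
\begin{equation}\label{eq:contact}
	\{a\in V:\alpha([a,v])=0\text{ for all }v\in V\}=\hgot.
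\end{equation}
Write $\xi_*$ for $\xi$ minus its zero section, and set
\[
	A=V\setminus\hgot\cong\hgot\times(\C^{2n}\setminus\{0\}).
\]
Note that $\C^*A=A$. We have a holomorphic map
\[
	\rho:G\times A\to\xi_*,\qquad \rho(g,a)=\frac{d}{dt}\Big|_{t=0}g\exp(ta)\,o.
\]
Let $\theta$ be a nowhere vanishing holomorphic $1$-form on an open Riemann surface $M$, and let $F:M\to G$ be holomorphic. Then $f=F\cdot o$ is a Legendrian immersion if and only if
\begin{equation}\label{eq:ODE}
	F^{-1}dF=a\,\theta\quad\text{with}\quad a:M\to A,
\end{equation}
and in that case $df/\theta=\rho(F,a)$.

For compact surfaces we use affine charts. Part (a) of the next lemma is classical and underlies the work of F.\ Burstall \cite{Burstall} and P.\ Kobak \cite{Kobak}. Part (b) will allow us to create poles without creating singular points.

\begin{lemma}\label{lem:chart}
For every adjoint variety $X$ there are an embedding $X\subset\CP^m$, a symplectic vector space $(W,\omega)$, a polynomial map $\Psi:W\times\C\to\C^{m+1}$ with first component $1$, and a set $\Escr\subset W\setminus\{0\}$ spanning $W$, with the following properties.
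\begin{enumerate}[\rm (a)]
\item The map $\psi=[\Psi]$ is an algebraic isomorphism onto a Zariski open set $\Omega\subset X$, and $\psi^*\xi$ is the kernel of $dz-\frac12\omega(w,dw)$.
\item For each $E\in\Escr$ there is an injective map $\lambda_E:\C\to X\setminus\Omega$ such that the following holds. Let $(w,z)$ be a holomorphic germ at a point $p$ of a Riemann surface, let $x=\omega(E,w)$ satisfy $dx(p)\ne0$, let $u$ have a simple pole at $p$, and put
\begin{equation}\label{eq:modify}
	\gamma_u=\big(w+hE,\ z+u-\tfrac12hx\big),\qquad h=du/dx.
\end{equation}
Then $\psi\circ\gamma_u$ extends to an immersion at $p$ with value $\lambda_E(x(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the local coordinate $\tau=x-x(p)$, the function $h$ has a double pole and $u/h=-\tau+O(\tau^2)$.

For $X=\CP^{2n+1}$ take $\Psi(w,z)=(1,w,z)$ and $\Escr=W\setminus\{0\}$. Then
\[
	h^{-1}\Psi(\gamma_u)=\big(0,\,E,\,-\tfrac12x(p)-\tfrac32\tau\big)+O(\tau^2),
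\]
which proves (b) with $\lambda_E(c)=[0:E:-c/2]$.

Suppose now that $\ggot$ is not symplectic. We use the grading $\ggot=\ggot_{-2}\oplus\cdots\oplus\ggot_2$ defined by the highest root \cite[Sect.\ 3.2]{CS}. Here $\ggot_{\pm2}=\C e_{\pm2}$, the element $e_0=[e_2,e_{-2}]$ acts on $\ggot_i$ as multiplication by $i$, and $\ad\,e_2:\ggot_{-1}\to\ggot_1$ is bijective. On $W=\ggot_{-1}$, the formula $[w,w']=\omega(w,w')e_{-2}$ defines a symplectic form. Put
\[
	\Psi(w,z)=\exp\big(\ad(w+ze_{-2})\big)e_2\in\ggot,
\]
the first component being the coefficient of $e_2$. Then $\psi$ parameterises the open Bruhat cell by the Heisenberg group $\exp(W\oplus\ggot_{-2})$, and $\xi$ corresponds to the left invariant distribution defined by $W$. This is (a).

Let $\Escr=\{E\in W\setminus\{0\}:[E,[E,e_2]]=0\}$. This set contains the root vectors of all long roots occurring in $W$, and there is such a root since $\ggot$ is not symplectic. In type $A$ these vectors span $W$. In the other types $W$ is an irreducible $\ggot_0$-module, and the span of $\Escr$ is a nonzero submodule. Thus $\Escr$ spans $W$.

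For $E\in\Escr$, the point $\gamma_u$ corresponds to the product $\exp(w+ze_{-2})\exp(hE+ue_{-2})$, and
\[
	\exp\big(\ad(hE+ue_{-2})\big)e_2=e_2+h[E,e_2]-ue_0-huE-u^2e_{-2}.
\]
Hence $-(hu)^{-1}\Psi(\gamma_u)$ is holomorphic at $p$, with value $E-x(p)e_{-2}$. Its $\ggot_1$-component is $-u^{-1}[E,e_2]+O(\tau^3)$, which has a simple zero at $p$. This proves (b) with $\lambda_E(c)=[E-ce_{-2}]$.
\end{proof}

The translates of $\psi$ by elements of $G$ will be called {\em standard charts}. Since $G$ is connected and acts transitively, every finite subset of $X$ lies in a standard chart. Note that $\gamma_u$ is Legendrian whenever $(w,z)$ is, since \eqref{eq:modify} changes $dz-\frac12\omega(w,dw)$ by $du-h\,dx=0$.

The following observation is taken, in essence, from the proof of \cite[Theorem 3.2]{AFL}.

\begin{lemma}\label{lem:poles}
Let $\gamma$ be a meromorphic map to $W\times\C$ defined near a compact set $K$ in a Riemann surface, and let $B\subset K$ be a finite set containing its poles in $K$. For every $k\in\N$ there is $k'\in\N$ with the following property. If holomorphic maps $\delta_j$ tend to $0$ uniformly on a neighbourhood of $K$ and vanish to order $k'$ on $B$, then $\psi(\gamma+\delta_j)\to\psi(\gamma)$ uniformly on $K$, and these maps have the same $k$-jets on $B$ as $\psi(\gamma)$.
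\end{lemma}

\begin{proof}
Only the points of $B$ need attention. In a coordinate $\tau$ centred at such a point, $\tau^r\Psi(\gamma)$ is holomorphic and nonzero for some $r\ge0$. The difference $\tau^r(\Psi(\gamma+\delta_j)-\Psi(\gamma))$ is a polynomial without constant term in the components of $\delta_j$, with fixed meromorphic coefficients. By the maximum principle, $\tau^{-k'}\delta_j\to0$ near the point. For large $k'$ the difference is therefore holomorphic, is $O(\tau^{k+1})$, and tends to $0$.
\end{proof}

\section{Approximation and interpolation by Legendrian embeddings}\label{sec:Runge}

\begin{theorem}\label{th:Runge}
Let $X$ be an adjoint variety, $M$ a compact Riemann surface, $K\ne M$ a nonempty compact subset, and $S\subset K$ a finite set. Let $f$ be a Legendrian curve from a neighbourhood of $K$ to $X$ which is nonconstant on each component, is injective on $S$, and has nonzero differential on $S$. Then $f$ is a uniform limit on $K$ of Legendrian embeddings $M\hookrightarrow X$ which agree with $f$ to any prescribed finite order on $S$.
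\end{theorem}

We need the following theorem of H.\ L.\ Royden \cite{Royden} (see also \cite[Theorem 3.1]{AFL}). If $\phi$ is meromorphic near a compact set $K'\ne M$, then there are meromorphic functions $\tilde\phi$ on $M$ such that $\tilde\phi-\phi$ is holomorphic and arbitrarily small on $K'$ and vanishes to a given order on a given finite subset of $K'$.

\begin{proof}
Let $k\ge1$ be the order of interpolation.

\step1 We first make $f$ global, arguing as in \cite[Theorem 3.2]{AFL}. We may assume that its domain has finitely many components. Choose a standard chart meeting the image of each of them. Then $(w,z)=\psi^{-1}\circ f$ is meromorphic, and $w$ is nonconstant on each component because $f$ is Legendrian. Choose symplectic coordinates $x_i,y_i$ on $W$ such that $x_1$ is nonconstant on each component. With $v=z-\frac12\sum x_iy_i$, the Legendrian condition becomes
\begin{equation}\label{eq:y1}
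	y_1=-\Big(dv+\sum_{i\ge2}y_i\,dx_i\Big)\Big/dx_1.
\end{equation}
Let $B\subset K$ consist of $S$, the poles of $(w,z)$ in $K$, and the zeros of $dx_1$ in $K$. On a small compact neighbourhood of $K$, approximate $v,x_1,\dots,x_n,y_2,\dots,y_n$ by Royden's theorem, with interpolation to a fixed high order on $B$. Mark the approximants by a tilde and define $\tilde y_1$ from them by \eqref{eq:y1}. Then $d\tilde x_1/dx_1\to1$ uniformly near $K$, and
\[
	\tilde y_1-y_1=-\Big(d(\tilde v-v)+y_1\,d(\tilde x_1-x_1)
	+\sum_{i\ge2}(\tilde y_i\,d\tilde x_i-y_i\,dx_i)\Big)\Big/d\tilde x_1
\]
is holomorphic near $K$, tends to $0$, and vanishes to high order on $B$. By Lemma \ref{lem:poles}, we may assume from now on that $f:M\to X$ is a nonconstant Legendrian curve.

\step2 Let $\Sigma(f)$ be the set of $p\in M$ such that $df(p)=0$ or $f(p)=f(q)$ for some $q\ne p$. Take any standard chart $\Omega$ meeting $f(M)$, and let $B_\infty$ be the finite set $f^{-1}(X\setminus\Omega)$. We claim that $f$ can be approximated on $K$, with the same $k$-jets on $S$, by Legendrian curves $\tilde f:M\to X$ satisfying
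\begin{equation}\label{eq:Sigma}
	\Sigma(\tilde f)\subset B_\infty\cap\Sigma(f).
\end{equation}
This implies the theorem. Indeed, one application makes $\Sigma(f)$ finite, and a second one, in a chart containing $f(\Sigma(f))$, makes it empty.

Write $f=\psi(w,z)$ and choose $E\in\Escr$ such that $x=\omega(E,w)$ is nonconstant. Put $B=B_\infty\cup S$, and let $R$ be the set of zeros of $dx$ in $M\setminus B$. Fix a large integer $m$. Then choose a finite set $D\subset M\setminus(K\cup B\cup R)$ such that $x$ is injective on $D$ and $\lambda_E(x(D))$ misses $f(B_\infty)$. Since $K\neq M$, the set $D$ can be as large as we wish. Let $\Uscr$ be the finite dimensional vector space of meromorphic functions $u$ on $M$ such that
\begin{itemize}
\item $u$ has at most simple poles, all of them in $D$,
\item $u$ vanishes to order at least $m$ on $B$, and
\item $h=du/dx$ is holomorphic at the points of $R$.
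\end{itemize}
For $u\in\Uscr$ we have the Legendrian curve $f_u=\psi\circ\gamma_u:M\to X$; see \eqref{eq:modify}. For $m$ large, Lemma \ref{lem:poles} on $K\cup B$ shows that $f_u$ has the same $k$-jets as $f$ on $B$, and that $f_u\to f$ on $K$ as $u\to0$. Moreover, $f_u$ maps $M'=M\setminus(B_\infty\cup D)$ into $\Omega$.

By the Riemann--Roch theorem, if $D$ is large enough, then a generic $u\in\Uscr$ has a pole at every point of $D$, and the following holds.
\begin{itemize}
\item[$(*)$] For any distinct points $p\in M'\setminus S$ and $q\in M'$, there is $u\in\Uscr$ with $u(q)=h(q)=0$ and with arbitrarily prescribed $u(p)$, $h(p)$, $dh(p)$.
\end{itemize}
Indeed, we are prescribing jets of bounded order at a bounded number of points.

\step3 We verify \eqref{eq:Sigma} for $\tilde f=f_u$ with generic $u$. Since $\omega(E,w+hE)=x$, a critical point of $f_u$ in $M'\setminus S$ lies in the finite set $R$. By $(*)$, a generic $u$ satisfies $dw+E\,dh\ne0$ on $R$. On $S$ we have $df_u=df\ne0$. Thus $f_u$ is an immersion on $M'$.

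Suppose that $f_u(p)=f_u(q)$ for distinct $p,q\in M'$. Then $x(p)=x(q)$, and one of the two points, say $p$, is not in $S$. The pairs $(p,q)$ with these two properties form an algebraic set of dimension at most $1$, independent of $u$. For each of them, $(*)$ shows that the affine map $u\mapsto\gamma_u(p)-\gamma_u(q)$ has rank $2$, so its zero set is empty or has codimension $2$ in $\Uscr$. The union of these zero sets is constructible and of positive codimension. Hence a generic $f_u$ is injective on $M'$.

Finally, by Lemma \ref{lem:chart}(b) and the choice of $D$, a generic $f_u$ is an immersion at the points of $D$ and maps them injectively into $X\setminus(\Omega\cup f(B_\infty))$. Since $f_u$ and $f$ have the same $1$-jets on $B_\infty$, we obtain \eqref{eq:Sigma}.
\end{proof}

\section{A Legendrian immersion which is not a limit of embeddings}\label{sec:example}

The hypothesis $K\ne M$ in Theorem \ref{th:Runge} cannot be removed, even for immersions.

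\begin{theorem}\label{th:example}
There are a compact Riemann surface $M$, a holomorphic involution $\iota$ of $M$ without fixed points, and a Legendrian immersion $f:M\to\CP^3$ such that every Legendrian curve $\tilde f:M\to\CP^3$ sufficiently close to $f$ satisfies $\tilde f\circ\iota=\tilde f$. In particular, no such $\tilde f$ is injective.
\end{theorem}

We first need a curve whose genus is large compared with its degree. We describe it by a pair of meromorphic functions, in the manner of B.\ Loo \cite{Loo}.

\begin{lemma}\label{lem:genus}
There is a Legendrian immersion $f_0:C\to\CP^3$ of degree $d$ from a compact Riemann surface of genus $g$ such that $2d\le g-1$.
\end{lemma}

\begin{proof}
Choose polynomials $p$ and $q$ of degrees $12$ and $18$, with simple zeros and simple critical points. After multiplying $q$ by a constant, $p^3$ and $q^2$ have no common critical value in $\C^*$. Let $C_0$ be the normalisation, possibly disconnected, of the curve $p(s)^3=q(t)^2$ in $\CP^1\times\CP^1$. The functions $s$ and $t$ have degree $36$ on $C_0$, and both have simple poles at the $36$ points over $(\infty,\infty)$. The zeros of their differentials are as follows:
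\[
\begin{array}{c|c|c|c}
	\text{points}&\text{number}&\operatorname{ord}ds&\operatorname{ord}dt\\ \hline
	p(s)=q(t)=0&12\cdot18=216&1&2\\
	p'(s)=0&11\cdot36=396&0&1\\
	q'(t)=0&17\cdot36=612&1&0
\end{array}
\]
The Riemann--Hurwitz formula for $s$ gives $-\chi(C_0)=-72+216+612=756$. The divisor of $ds/dt$ consists of $612$ simple zeros and $612$ simple poles. Hence the double cover $C_1\to C_0$ defined by $y^2=-ds/dt$ has
\[
	-\chi(C_1)=2\cdot756+1224=2736.
\]
The map $[1:s:y:yt]:C_1\to\CP^3$ is Legendrian, since \eqref{eq:alpha0} becomes $ds+y^2dt=0$. It is an immersion: at the ramification points of $C_1\to C_0$ one of $y$, $1/y$ is a local coordinate, and elsewhere one of $s$, $1/s$ is. Its components have at most simple poles, which occur at the $612$ poles of $y$ and at the $72$ poles of $s$. Its degree is therefore $684=-\chi(C_1)/4$. By additivity, some component $C$ of $C_1$ satisfies $4d\le-\chi(C)=2g-2$.
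\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Let $f_0$ be as in the lemma; note that $g\ge3$. The line bundle $L=f_0^*(T\CP^3/\xi)=f_0^*\Oscr(2)$ has degree $2d$. Choose an effective divisor $\Delta$ of degree $g-1-2d$. The classes $\eta\in\mathrm{Pic}^0(C)$ with $H^0(C,L(\Delta)\otimes\eta)\ne0$ form a translate of the theta divisor. By V.\ Marcucci and G.\ Pirola \cite{MP}, such a translate contains at most $4^g-2^g$ of the $4^g$ two-torsion points. Thus there is $\eta$ with $\eta^2$ trivial and $H^0(C,L\otimes\eta)=0$. As $L$ has nonzero sections, $\eta$ is nontrivial. It defines a connected unramified double cover $\kappa:M\to C$, with deck transformation $\iota$, such that $\kappa^*L$ has no nonzero $\iota$-antiinvariant sections. Put $f=f_0\circ\kappa$.

Suppose that Legendrian curves $f_j\to f$ satisfy $f_j\circ\iota\ne f_j$. Let $\epsilon_j>0$ be the uniform distance between $f_j$ and $f_j\circ\iota$. Cover $M$ by finitely many discs whose closures are mapped by $f$ into Darboux charts, in which $\xi$ is given by $dz=y\,dx$. In these charts, the holomorphic maps $(f_j-f_j\circ\iota)/\epsilon_j$ are bounded. By Montel's theorem, a subsequence converges to a holomorphic section $v$ of $f^*T\CP^3$ with $\max|v|=1$ and $v\circ\iota=-v$. Locally, $v=(v_1,v_2,v_3)$ satisfies the linearised equation
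\[
	dv_3=v_2\,dx+y\,dv_1.
\]
The image of $v$ in $\kappa^*L$ is antiinvariant, hence zero, so $v_3=yv_1$. Differentiating, we get $v_1\,dy=v_2\,dx$. Since $f$ is a Legendrian immersion, $(dx,dy)$ vanishes nowhere, and these two relations say that $v$ is tangent to $f$. Thus $v$ is a nonzero holomorphic vector field on $M$, which is impossible because $M$ has genus at least $2$.
\end{proof}

\section{The parametric Oka principle for Legendrian immersions}\label{sec:Oka}

Let $M$ be an open Riemann surface, and fix a nowhere vanishing holomorphic $1$-form $\theta$ on $M$. A {\em formal Legendrian immersion} is a continuous map $\sigma:M\to\xi_*$. It is {\em holonomic} on an open set if its projection $f:M\to X$ is holomorphic and $\sigma=df/\theta$ there. A {\em hole} of a compact set is a relatively compact component of its complement. All families are continuous, neighbourhoods do not depend on parameters, and $I=[0,1]$.

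\begin{theorem}\label{th:main}
Let $(X,\xi)$ be a homogeneous contact manifold, $M$ an open Riemann surface, $K\subset M$ a compact set without holes, $S\subset M$ a closed discrete set, and $k:S\to\N$ a function. Let $P$ be a compact polyhedron and $Q$ a subpolyhedron. Assume that $\sigma_p:M\to\xi_*$ $(p\in P)$ is a family of formal Legendrian immersions which are holonomic near $K\cup S$ for all $p\in P$, and on $M$ for all $p\in Q$. Then there is a homotopy $\sigma^t_p:M\to\xi_*$ $(p\in P,\ t\in I)$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $\sigma^t_p=\sigma_p$ if $t=0$ or $p\in Q$.
\item $\sigma^1_p$ is holonomic on $M$ for every $p\in P$.
\item Every $\sigma^t_p$ is holonomic near $K\cup S$ and agrees with $\sigma_p$ to order $k(x)$ at each $x\in S$.
\item $\sigma^t_p$ is as close as desired to $\sigma_p$ on $K$, uniformly in $(p,t)$.
\end{enumerate}
\end{theorem}

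We shall use the following three results, in which $\Lambda\subset M$ is a compact set without holes and $(P,Q)$ is any pair as above.

\begin{enumerate}[\rm (A)]
\item {\em The Mergelyan--Bishop theorem} \cite{Bishop}. A continuous function on $\Lambda$ which is holomorphic in the interior is a uniform limit of functions in $\Oscr(M)$.
\item {\em The parametric Oka principle} \cite[Theorem 5.4.4]{FBook}. Let $a_p$ be a family of continuous maps from $M$ to an Oka manifold, holomorphic near $\Lambda$ for all $p$ and on $M$ for $p\in Q$. Then it is homotopic to a family of holomorphic maps. The homotopy can be chosen fixed for $p\in Q$, holomorphic near $\Lambda$, and arbitrarily close to $a_p$ on $\Lambda$. Complex homogeneous manifolds, such as $A$, $H$ and $X$, are Oka.
\item {\em The Oka principle for liftings} \cite[Corollary 7.4.8]{FBook}. Consider a holomorphic fibre bundle with Oka fibre and a family of holomorphic maps from a Stein manifold to its base. Any family of continuous liftings, holomorphic for $p\in Q$, is homotopic through liftings, fixed for $p\in Q$, to a family of holomorphic liftings.
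\end{enumerate}

For a continuous path $b:I\to\ggot$, let $\Phi[b]:I\to G$ be the solution of $F^{-1}\dot F=b$, $F(0)=1$. It depends holomorphically on $b$. The first lemma expresses the familiar fact that a contact structure has no nonconstant singular curves (cf.\ \cite{Montgomery}).

\begin{lemma}\label{lem:submersion}
Suppose that $b$ takes values in $A$ on an open interval $J\subset I$. Then the differential at $b$ of the map $b\mapsto\Phi[b](1)$ is surjective on the space of continuous paths $v:I\to V$ supported in $J$.
\end{lemma}

\begin{proof}
Let $F=\Phi[b]$. After right translation to $\ggot$, the differential is $v\mapsto\int_0^1\Ad(F(s))v(s)\,ds$. Suppose that $0\ne\ell\in\ggot^*$ annihilates its image. Then for $s\in J$ the nonzero form $\ell\circ\Ad(F(s))$ vanishes on $V$, so it is a nonzero multiple of $\alpha$. Differentiating $\ell(\Ad(F(s))y)=0$ for $y\in V$ gives $\alpha([b(s),y])=0$. By \eqref{eq:contact}, $b(s)\in\hgot$, a contradiction.
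\end{proof}

\begin{lemma}\label{lem:IFT}
Let $\Xi_\tau$ be a family of holomorphic maps from a ball around $0\in\C^m$ to a complex manifold, where $\tau$ ranges over a compact space. Assume that each $\Xi_\tau$ is a submersion at $0$, and let $\epsilon>0$. For every sufficiently close family of holomorphic maps $\tilde\Xi_\tau$, there is a continuous function $\zeta(\tau)$ such that $|\zeta(\tau)|<\epsilon$, $\tilde\Xi_\tau(\zeta(\tau))=\Xi_\tau(0)$, and $\zeta(\tau)=0$ whenever $\tilde\Xi_\tau(0)=\Xi_\tau(0)$.
\end{lemma}

\begin{proof}
The orthogonal complement of $\ker d\Xi_\tau(0)$ depends continuously on $\tau$. By the inverse function theorem, the Cauchy estimates and compactness, the equation has a unique solution in a small ball of fixed radius in this complement. Uniqueness gives continuity and the last assertion.
\end{proof}

A continuous map $(F,a)$ to $G\times A$ will be called a {\em pair}. It is {\em holonomic} on an open subset of $M$ if $F$ is holomorphic and \eqref{eq:ODE} holds there, and on a real interval if $F^{-1}\dot F=a$ there. Fix a positive semidefinite Hermitian form $\langle\cdot,\cdot\rangle$ on $V$ with null space $\hgot$, linear in the first argument.

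The next lemma is an h-principle on arcs. Its proof combines the oscillating controls of nonholonomic control theory (see e.g.\ \cite{Liu}) with M.\ Gromov's convex integration \cite{Gromov}.

\begin{lemma}\label{lem:arc}
Let $(F_p,a_p):I\to G\times A$ $(p\in P)$ be a family of pairs, holonomic near $\{0,1\}$ for all $p$ and on $I$ for $p\in Q$. Then it is homotopic to a family of holonomic pairs, by a homotopy which is fixed near $\{0,1\}$ and for $p\in Q$.
\end{lemma}

\begin{proof}
We mostly omit $p$; all estimates are uniform in it. Put
\[
	T_\delta=(Q\times I)\cup\big(P\times([0,\delta]\cup[1-\delta,1])\big),
\]
and choose a small $\delta>0$ such that the family is holonomic on $T_{3\delta}$. Uniformly close maps $F$ and $F\exp\eta$ are joined by the homotopy $F\exp(t\eta)$, which is fixed where they agree. We may therefore smooth $F$ in the variable $s\in I$, without changing it on $T_{2\delta}$, so that $b=F^{-1}\dot F$ is continuous on $P\times I$. (Embed $G$ in a Euclidean space. Use a partition of unity to patch a mollification of $F_p$ with $F_p$ near the endpoints and with $F_{r(p)}$ near $Q$, where $r$ is a neighbourhood retraction onto $Q$. Then project back to $G$.) Now $F=F(0)\Phi[b]$, and $b=a$ on $T_{2\delta}$.

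\step1 We record a convergence criterion. Let $b_N$ be continuous paths in $\ggot$ with $|b_N|=O(\sqrt N)$. Suppose that, uniformly over the intervals $I_j=[j/N,(j+1)/N]$,
\begin{equation}\label{eq:Magnus}
	\int_{I_j}b_N+\frac12\iint_{r,s\in I_j,\ r<s}[b_N(r),b_N(s)]\,dr\,ds
	=\int_{I_j}b+o(1/N).
\end{equation}
Then $\Phi[b_N]\to\Phi[b]$ uniformly. Indeed, by the Magnus expansion, the left hand side equals the logarithm of the increment of $\Phi[b_N]$ over $I_j$ up to $O(N^{-3/2})$. So the increments of $\Phi[b_N]$ and $\Phi[b]$ differ by $o(1/N)$. As $\Phi[b]$ stays in a compact set, $\Phi[b_N]\Phi[b]^{-1}$ moves by $o(1/N)$ in a left invariant metric from one division point to the next. Inside each $I_j$, both paths move by $O(N^{-1/2})$.

\step2 We replace $b$ by a path in $V$. Choose $Y_1,Y_2\in V$ with $\alpha([Y_1,Y_2])=1$. Write $b=v_0+c[Y_1,Y_2]$, where $c=\alpha(b)$ and $v_0$ has values in $V$. Factor $c=c_1c_2$, with $c_1=|c|^{1/2}$ and $c_2$ continuous and vanishing where $c$ does. Let $(\phi_1,\phi_2)$ be the velocity of a smooth $1$-periodic loop in $\R^2$ which is stationary near the integers and encloses signed area $1$. Define
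\[
	b_N(s)=v_0(s)+\sqrt N\sum_{i=1}^2c_i(j/N)\,\phi_i(Ns)\,Y_i,\qquad s\in I_j.
\]
This is a continuous path in $V$. The first term in \eqref{eq:Magnus} is $\int_{I_j}v_0$, and the second is $N^{-1}c(j/N)[Y_1,Y_2]+O(N^{-3/2})$, so \eqref{eq:Magnus} holds. Fix a large $N$ and put $v=b_N$. Then $v=a$ on $T_\delta$, and $\Phi[v]$ is as close to $\Phi[b]$ as we wish.

\step3 We replace $v$ by a path in $A$ which is homotopic to $a$. For any vectors $a\in A$ and $v\in V$, write $v=(1+\lambda)a+v^\perp$ with $\langle v^\perp,a\rangle=0$. Put $\mu=|\lambda|^{1/2}/(1+|\lambda|^{1/2})<1$ and $\nu=\lambda/\mu$, with $\nu=0$ if $\lambda=0$. These are continuous functions of $(a,v)$. Set
\[
	\Gamma(a,v,\tau)=\exp\big(\nu e^{2\pi i\tau}\big)\big(1+\mu e^{-2\pi i\tau}\big)\,a+v^\perp .
\]
The coefficient of $a$ never vanishes, so $\Gamma$ has values in $A$. The mean of this coefficient is $1+\mu\nu=1+\lambda$, so $\int_0^1\Gamma(a,v,\tau)\,d\tau=v$. Also, $\Gamma(a,a,\tau)=a$. Returning to our paths, with a new integer $N$, put
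\[
	a^t(s)=\Gamma\big(a(s),(1-t)a(s)+tv(s),Ns\big),\qquad t\in I.
\]
This is a homotopy in $A$ which starts at $a$ and is fixed on $T_\delta$. The path $a^1$ is bounded independently of $N$, and $\int_{I_j}a^1=\int_{I_j}v+o(1/N)$ by uniform continuity. By Step 1, $\Phi[a^1]\to\Phi[v]$ as $N\to\infty$.

\step4 It remains to correct the endpoint. By Lemma \ref{lem:submersion} and compactness of $P$, there are paths $v_1,\dots,v_m$ in $V$, supported in $(0,\delta)$, such that
\[
	\Xi_p(\zeta)=\Phi\Big[b_p+\sum\zeta_iv_i\Big](1)
\]
is a submersion at $0$ for every $p$. This choice does not depend on Steps 2 and 3. Since $a^1_p=b_p$ on $[0,\delta]$, we have
\[
	\Phi\Big[a^1_p+\sum\zeta_iv_i\Big](1)=\Xi_p(\zeta)\,\Xi_p(0)^{-1}\,\Phi[a^1_p](1),
\]
which is as close to $\Xi_p(\zeta)$ as we wish. Lemma \ref{lem:IFT} gives a small $\zeta(p)$, vanishing on $Q$, such that $\tilde a_p=a^1_p+\sum\zeta_i(p)v_i$ satisfies $\Phi[\tilde a_p](1)=\Phi[b_p](1)$. The segment from $a^1$ to $\tilde a$ lies in $A$, because $a^1=a$ on the supports of the $v_i$. The path $\tilde F=F(0)\Phi[\tilde a]$ is uniformly close to $F$. It equals $F$ for $p\in Q$ and near $s=0$. It also equals $F$ near $s=1$, where both solve the same equation with the same final value. Hence $(\tilde F,\tilde a)$ is the required family.
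\end{proof}

We can now give the inductive step.

\begin{lemma}\label{lem:step}
Let $K$ and $L$ be smoothly bounded compact domains without holes in $M$, with $\varnothing\ne K\subset L^\circ$ and $L$ connected. Let $S_0\subset K^\circ$ be finite and $k\in\N$. Let $(F_p,a_p):M\to G\times A$ be a family of pairs, holonomic near $K$ for all $p$ and on $M$ for $p\in Q$. Then it is homotopic to a family which is holonomic near $L$. The homotopy can be chosen fixed for $p\in Q$ and outside a given neighbourhood of $L$, holonomic near $K$, arbitrarily close to $(F_p,a_p)$ on $K$, and with fixed $k$-jets on $S_0$.
\end{lemma}

\begin{proof}
After enlarging $K$ and $L$ slightly, it suffices to obtain pairs which are holonomic on their interiors. Every component of $L\setminus K^\circ$ meets both $bK$ and $bL$. Hence there are finitely many disjoint smooth arcs in $L^\circ\setminus K^\circ$, attached transversely to $K$ at their endpoints, whose union $\Lambda$ with $K$ is a deformation retract of $L$. For each arc $c:I\to M$, apply Lemma \ref{lem:arc} to $(F\circ c,\ \theta(\dot c)\,a\circ c)$. Extend the resulting homotopy to $M$, keeping it fixed near $K$, outside $L$, and for $p\in Q$. We may thus assume that $F^{-1}dF=a\theta$ also holds along the arcs.

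\step1 Choose a finite graph $C\subset\Lambda$ with smooth edges $c_1,\dots,c_r$, which is a deformation retract of $\Lambda$ and has the points of $S_0$ among its vertices. Being deformation retracts of $L$, the sets $C$ and $\Lambda$ have no holes. For a continuous map $b:\Lambda\to V$ which is holomorphic on $K^\circ$, put
\[
	\Pi(b)=\Big(\big(\Phi[\theta(\dot c_i)\,b\circ c_i](1)\big)_{i=1}^r,\ \big(j^k_xb\big)_{x\in S_0}\Big)
	\in G^r\times\mathcal J,
\]
where $\mathcal J$ is the vector space of $V$-valued $k$-jets on $S_0$. The map $\Pi$ is holomorphic with respect to the supremum norm.

Let $\bgot$ be the space of endomorphisms of $V$ which vanish on $\hgot$. For $\beta\in\bgot$, the automorphism $e^\beta$ preserves $A$. We claim that for each $p$ the linear map
\[
	\Oscr(M,\bgot)\ni\beta\longmapsto d\Pi_{a_p}(\beta a_p)
\]
is surjective. Near $x\in S_0$, any holomorphic germ $v$ in $V$ equals $\beta a_p$ with $\beta=v\,\ell(\cdot)/\ell(a_p)$, where $\ell\in V^*$ vanishes on $\hgot$ and $\ell(a_p(x))\ne0$. By jet interpolation on $M$, the $\mathcal J$-component is therefore surjective. Next, any continuous map $v:C\to V$ vanishing near the vertices equals $\beta a_p$ with $\beta=v\,\langle\cdot,a_p\rangle/\langle a_p,a_p\rangle$. By Lemma \ref{lem:submersion}, such variations give the whole tangent space of $G^r$. Let $\phi\in\Oscr(M)$ vanish to order $k+1$ on $S_0$ and nowhere else. Applying (A) to $\beta/\phi$, we approximate $\beta$ on $C$ by elements of $\phi\,\Oscr(M,\bgot)$, and these do not change the jets. This proves the claim.

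By compactness of $P$, there are $\beta_1,\dots,\beta_m\in\Oscr(M,\bgot)$ such that
\[
	\Xi_p(\zeta)=\Pi\big(e^{\sum\zeta_i\beta_i}a_p\big)
\]
is a submersion at $\zeta=0$ for every $p\in P$.

\step2 By (A) and a partition of unity on $P$, there is a family $b_p\in\Oscr(M,V)$ which is arbitrarily close to $a_p$ on $\Lambda$ and equals $a_p$ for $p\in Q$. (Near $Q$, use the maps $a_{r(p)}$, where $r$ is a neighbourhood retraction onto $Q$.) Let $\chi:M\to I$ equal $1$ near $\Lambda$ and be supported in a small neighbourhood of $\Lambda$. The homotopy $a_p+t\chi(b_p-a_p)$ lies in $A$ and ends with a family which is holomorphic near $\Lambda$. We follow it by a homotopy given by (B). The result is a homotopy $a^t_p:M\to A$ starting at $a_p$, fixed for $p\in Q$, holomorphic near $K$, and arbitrarily close to $a_p$ on $\Lambda$, such that $a^1_p$ is holomorphic on $M$.

\step3 Lemma \ref{lem:IFT}, with $\tau=(p,t)$, gives a small continuous $\zeta(p,t)$, vanishing if $t=0$ or $p\in Q$, such that
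\[
	\tilde a^t_p=e^{\sum\zeta_i(p,t)\beta_i}a^t_p:M\to A
	\quad\text{satisfies}\quad\Pi(\tilde a^t_p)=\Pi(a_p).
\]
Fix a vertex $x_0$ of $C$ and solve
\[
	(F^t_p)^{-1}dF^t_p=\tilde a^t_p\,\theta,\qquad F^t_p(x_0)=F_p(x_0),
\]
along paths in $\Lambda$. As $\tilde a^t_p$ is holomorphic near $K$, the result depends only on the homotopy class of the path. Along each edge of $C$, the solution has the same increment as $F_p$. Since $C$ is a deformation retract of $\Lambda$, the map $F^t_p$ is single valued on $\Lambda$ and agrees with $F_p$ at all vertices. The differential equation then shows that their $k$-jets agree on $S_0$. Moreover, $F^t_p$ is close to $F_p$ on $\Lambda$, and equal to it if $t=0$ or $p\in Q$. Since $\tilde a^1_p$ is holomorphic on $M$ and $L$ deformation retracts onto $\Lambda$, the solution $F^1_p$ extends holomorphically to $L$.

Setting $F^t_p=F_p$ on $L$ when $t=0$ or $p\in Q$, we have defined $F^t_p(x)$ on
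\[
	(P\times I\times\Lambda)\cup\big(((P\times\{0,1\})\cup(Q\times I))\times L\big).
\]
This set is a retract of $P\times I\times L$, because $\Lambda$ is a deformation retract of $L$ and all pairs involved are polyhedral. So $F^t_p$ extends continuously to $L$ for all $(p,t)$. Finally, by the homotopy extension property, $(F^t_p,\tilde a^t_p)|_L$ extends to a homotopy of $(F_p,a_p)$ on $M$ which is fixed for $p\in Q$ and outside the given neighbourhood of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first lift the problem to $G\times A$ and then apply Lemma \ref{lem:step} inductively.

\step1 We may assume that $P$ is contractible. Indeed, let $\Delta_1,\dots,\Delta_m$ be the simplices of a triangulation of $(P,Q)$. Choose contractible compact polyhedral neighbourhoods $P_i$ of $\Delta_i$, and continuous functions $\chi_i:P\to I$ which equal $1$ on $\Delta_i$ and are supported in the interior of $P_i$. For $i=1,\dots,m$ in turn, apply the theorem to the current family over the pair
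\[
	\big(P_i,\ P_i\cap(Q\cup\Delta_1\cup\dots\cup\Delta_{i-1})\big),
\]
and extend the homotopy to $P$ by replacing $t$ with $t\chi_i(p)$. The concatenation of these homotopies satisfies (a)--(d).

\step2 Let $f_p:M\to X$ be the projection of $\sigma_p$, and let $U$ be an open neighbourhood of $K\cup S$ on which all $\sigma_p$ are holonomic. Since $P\times M$ has the homotopy type of a graph and $H$ is connected, $f_p$ lifts to a continuous family $F_p:M\to G$. Apply (C) to the bundle $G\to X$ with the parameter pair $(Q,\varnothing)$, and extend the homotopy of liftings to $P$. This makes $F_p$ holomorphic for $p\in Q$. Apply (C) again over $U$ with the pair $(P,Q)$, and multiply the time variable by a cutoff function on $M$ which is supported in $U$ and equals $1$ near $K\cup S$. After shrinking $U$, every $F_p$ is then holomorphic near $\overline U$.

Choose a linear complement of $\hgot$ in $V$. There is a unique family $a'_p:M\to A$ with values in this complement such that $\rho(F_p,a'_p)=\sigma_p$. On the closed set $(P\times\overline U)\cup(Q\times M)$, the difference $F_p^{-1}dF_p/\theta-a'_p$ is continuous and has values in $\hgot$. Extend it to $P\times M$ by Tietze's theorem and add it to $a'_p$. We obtain pairs $(F_p,a_p)$ with $\rho(F_p,a_p)=\sigma_p$, holonomic on $U$ for all $p$ and on $M$ for $p\in Q$. It suffices to prove the analogue of the theorem for these pairs and then apply $\rho$.

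\step3 We may assume that $K\ne\varnothing$. If $S\ne\varnothing$, we add one of its points to $K$. If both sets are empty, we first use (B) to make all $a_p$ holomorphic. Pick $x_0\in M$. Near $x_0$, the solution of \eqref{eq:ODE} with initial value $F_p(x_0)$ has the form $F_p\exp\eta_p$, where $\eta_p$ is small, continuous, and zero for $p\in Q$. For a cutoff function $\chi$ at $x_0$, the homotopy $F_p\exp(t\chi\eta_p)$ makes the family holonomic near $x_0$, and we take $K=\{x_0\}$.

\step4 Choose a smoothly bounded compact neighbourhood $L_0\subset U$ of $K$ without holes. Extend it to an exhaustion of $M$ by connected, smoothly bounded compact domains $L_j$ $(j\ge1)$ without holes, with $L_{j-1}\subset L_j^\circ$. We may assume that $bL_j\cap S=\varnothing$ for all $j\ge0$. Let $K_j$ be the union of $L_{j-1}$ and small disjoint closed discs in $U\cap(L_j^\circ\setminus L_{j-1})$ around the points of $S\cap(L_j\setminus L_{j-1})$. This set has no holes.

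Apply Lemma \ref{lem:step} successively to $K_j\subset L_j$, with $S_0=S\cap L_j$ and with order at least $\max_{S_0}k$. We choose the $j$-th homotopy fixed near all discs added at later stages, and such that it moves points by less than $2^{-j}\epsilon$ over $K_j$ in a complete metric on $G\times A$. Run it on the time interval $[1-2^{1-j},1-2^{-j}]$. As $t\to1$, the resulting homotopy converges uniformly on compact subsets of $P\times M$ to a family of holonomic pairs. At all times it is fixed for $p\in Q$, is holonomic on the interiors of $L_0$ and of the discs, has the prescribed jets on $S$, and is $\epsilon$-close to the initial family on $K$. This completes the proof.
\end{proof}

\section{The weak homotopy type of the space of Legendrian immersions}\label{sec:HP}

Let $\Lscr(M,X)$ be the space of Legendrian immersions $M\to X$ with the compact-open topology. The map $f\mapsto df/\theta$ embeds it in $\Oscr(M,\xi_*)$, which is the space of formal holomorphic Legendrian immersions considered in \cite[Sect.\ 5]{AFL}. Let $\ell\in\{0,1,\dots,\infty\}$ be the rank of $H_1(M,\Z)$. An exponent $\ell$ denotes a direct product.

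\begin{corollary}\label{cor:whe}
For every open Riemann surface $M$ and every homogeneous contact manifold $X$, both maps
\[
	\Lscr(M,X)\hookrightarrow\Oscr(M,\xi_*)\hookrightarrow\Cscr(M,\xi_*)
\]
are weak homotopy equivalences. If $X$ is simply connected, then $\Lscr(M,X)$ is path connected and
\[
	\pi_j(\Lscr(M,X))\cong\pi_j(\xi_*)\times\pi_{j+1}(\xi_*)^\ell,\qquad j\ge1.
\]
In particular, its fundamental group is then $\pi_2(X)^\ell$.
\end{corollary}

\begin{proof}
Theorem \ref{th:main}, with $K=S=\varnothing$, $P$ a closed ball and $Q$ its boundary, shows that the composition is a weak equivalence. So is the second map, by (B), since $\xi_*$ is a fibre bundle with Oka fibre and Oka base and hence is Oka \cite[Theorem 5.6.5]{FBook}. The first assertion follows.

The fibre of $\xi_*\to X$ is $2$-connected, so $\pi_j(\xi_*)\cong\pi_j(X)$ for $j\le2$. We conclude as in \cite[Corollary 1.3]{FL1}. The surface $M$ is homotopy equivalent to a wedge of $\ell$ circles. Evaluation at the wedge point is a fibration over $\xi_*$ whose fibre is the $\ell$-th power of the loop space of $\xi_*$, and the constant maps form a section. Its homotopy sequence gives the remaining assertions.
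\end{proof}

\section{Superminimal immersions into the four-sphere}\label{sec:S4}

Let $\pi:\CP^3\to\S^4$ be the twistor projection. For $x\in\S^4$ and $y\in\pi^{-1}(x)$, the isomorphism $d\pi:\xi_y\to T_x\S^4$ induces a complex structure on $T_x\S^4$. This identifies $\pi^{-1}(x)$ with the set of orthogonal complex structures on $T_x\S^4$ inducing a fixed orientation. Write $S_\pm(M,\S^4)$ for the spaces of conformal superminimal immersions of positive and negative spin. Bryant's correspondence \cite{Bryant}, in the form given in \cite[Sect.\ 7]{AFL}, states that $f\mapsto\pi\circ f$ is a homeomorphism $\Lscr(M,\CP^3)\to S_+(M,\S^4)$. The antipodal map interchanges the two spins.

Let $\mathrm{Imm}(M,\S^4)$ be the space of all smooth immersions with the weak $\Cscr^\infty$ topology, and let $V_3(\R^5)=SO(5)/SO(2)$ be the Stiefel manifold of orthonormal $3$-frames in $\R^5$.

\begin{corollary}\label{cor:S4}
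For every open Riemann surface $M$, each of the inclusions
\[
	S_\pm(M,\S^4)\hookrightarrow\mathrm{Imm}(M,\S^4)
\]
is a weak homotopy equivalence. The spaces $S_\pm(M,\S^4)$ and $\Lscr(M,\CP^3)$ have the weak homotopy type of $\Cscr(M,V_3(\R^5))$. In particular, they have $\pi_1\cong\Z^\ell$ and $\pi_2\cong\Z\times\Z^\ell$.
\end{corollary}

\begin{proof}
It suffices to treat positive spin. Let $Y$ be the bundle of linearly independent pairs of tangent vectors to $\S^4$. Using the frame of $TM$ dual to $(\Re\theta,\Im\theta)$, the differential defines a map $\mathrm{Imm}(M,\S^4)\to\Cscr(M,Y)$. It is a weak equivalence by the Smale--Hirsch theorem (see \cite{Hirsch,EM}).

For two orthogonal vectors in $T_x\S^4$ of the same nonzero length, exactly one orthogonal complex structure of the given orientation sends the first to the second. Hence $v\mapsto(d\pi(v),d\pi(iv))$ is a homeomorphism of $\xi_*$ onto the space of such pairs. By the Gram--Schmidt process, both this space and $Y$ deformation retract onto the space of orthonormal pairs, which is $V_3(\R^5)$. The composition
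\[
	\Lscr(M,\CP^3)\cong S_+(M,\S^4)\hookrightarrow\mathrm{Imm}(M,\S^4)\to\Cscr(M,Y)
\]
equals $\Lscr(M,\CP^3)\to\Cscr(M,\xi_*)\to\Cscr(M,Y)$, so it is a weak equivalence by Corollary \ref{cor:whe}. This proves the first two assertions. The last one follows because $V_3(\R^5)$ is simply connected and has $\pi_2\cong\pi_3\cong\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alarcon} A.~Alarc\'on, Proper holomorphic Legendrian curves in $SL_2(\C)$, {\em J. Geom. Anal.} 27 (2017), 3013--3029.

\bibitem{AF} A.~Alarc\'on and F.~Forstneri\v c, Null curves and directed immersions of open Riemann surfaces, {\em Invent. Math.} 196 (2014), 733--771.

\bibitem{AFL} A.~Alarc\'on, F.~Forstneri\v c and F.~L\'arusson, Holomorphic Legendrian curves in $\CP^3$ and superminimal surfaces in $\S^4$, {\em Geom. Topol.} 25 (2021), 3507--3553; arXiv:1910.12996.

\bibitem{AFLo} A.~Alarc\'on, F.~Forstneri\v c and F.~J. L\'opez, Holomorphic Legendrian curves, {\em Compos. Math.} 153 (2017), 1945--1986.

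\bibitem{Bishop} E.~Bishop, Subalgebras of functions on a Riemann surface, {\em Pacific J. Math.} 8 (1958), 29--50.

\bibitem{Boothby} W.~M. Boothby, Homogeneous complex contact manifolds, {\em Proc. Sympos. Pure Math.} 3 (1961), 144--154.

\bibitem{Bryant} R.~L. Bryant, Conformal and minimal immersions of compact surfaces into the $4$-sphere, {\em J. Differential Geom.} 17 (1982), 455--473.

\bibitem{Burstall} F.~E. Burstall, Minimal surfaces in quaternionic symmetric spaces, in {\em Geometry of low-dimensional manifolds, 1}, Cambridge Univ. Press, 1990, 231--235.

\bibitem{CS} A.~\v Cap and J.~Slov\'ak, {\em Parabolic geometries I}, Amer. Math. Soc., 2009.

\bibitem{EM} Y.~Eliashberg and N.~Mishachev, {\em Introduction to the $h$-principle}, Amer. Math. Soc., 2002.

\bibitem{FBook} F.~Forstneri\v c, {\em Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{FHyp} F.~Forstneri\v c, Hyperbolic complex contact structures on $\C^{2n+1}$, {\em J. Geom. Anal.} 27 (2017), 3166--3175.

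\bibitem{FMergelyan} F.~Forstneri\v c, Mergelyan approximation theorem for holomorphic Legendrian curves, {\em Anal. PDE} 15 (2022); arXiv:2001.04379.

\bibitem{FL1} F.~Forstneri\v c and F.~L\'arusson, The Oka principle for holomorphic Legendrian curves in $\C^{2n+1}$, {\em Math. Z.} 288 (2018), 643--663.

\bibitem{FL2} F.~Forstneri\v c and F.~L\'arusson, Holomorphic Legendrian curves in projectivised cotangent bundles, {\em Indiana Univ. Math. J.} 71 (2022); arXiv:1809.09391.

\bibitem{Gromov} M.~Gromov, Convex integration of differential relations I, {\em Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973), 329--343.

\bibitem{Hidalgo} J.~Hidalgo, Properly embedded Legendrian surfaces in the tangent sphere bundle of hyperbolic space, arXiv:2610.35812.

\bibitem{Hirsch} M.~W. Hirsch, Immersions of manifolds, {\em Trans. Amer. Math. Soc.} 93 (1959), 242--276.

\bibitem{HLW} Z.~Hu, K.~Liu and X.~Wan, Transverse rational curves and the homogeneity of contact Fano manifolds, arXiv:2610.38736.

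\bibitem{Kobak} P.~Z. Kobak, Birational correspondences between twistor spaces, {\em Bull. London Math. Soc.} 26 (1994), 186--190.

\bibitem{Liu} W.~Liu, An approximation algorithm for nonholonomic systems, {\em SIAM J. Control Optim.} 35 (1997), 1328--1365.

\bibitem{Loo} B.~Loo, The space of harmonic maps of $S^2$ into $S^4$, {\em Trans. Amer. Math. Soc.} 313 (1989), 81--102.

\bibitem{MP} V.~O. Marcucci and G.~P. Pirola, Points of order two on theta divisors, {\em Rend. Lincei Mat. Appl.} 23 (2012); arXiv:1202.1517.

\bibitem{Montgomery} R.~Montgomery, {\em A tour of subriemannian geometries, their geodesics and applications}, Amer. Math. Soc., 2002.

\bibitem{OpenAI} OpenAI, Contact Fano manifolds and the LeBrun--Salamon conjecture, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Royden} H.~L. Royden, Function theory on compact Riemann surfaces, {\em J. Analyse Math.} 18 (1967), 295--327.

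\bibitem{Svetina} A.~Svetina, Approximation of holomorphic Legendrian curves with jet-interpolation, arXiv:2305.09415.

\bibitem{Wolf} J.~A. Wolf, Complex homogeneous contact manifolds and quaternionic symmetric spaces, {\em J. Math. Mech.} 14 (1965), 1033--1047.

\end{thebibliography}

\end{document}
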